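# Bell nonlocality of W states under loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *persistency of nonlocality* of a multipartite state is the least number of subsystems whose loss leaves a Bell local state. Brunner and Vértesi asked for the persistency of the $N$-qubit W state. They conjectured that its two-qubit marginals are local for large $N$.

We prove the conjecture and show that the persistency is $N-\Theta(\sqrt N)$. The best earlier bounds were $(2/5-o(1))N$ from below and the trivial $N-1$ from above. Our result follows from the fact that the critical transmissivity for a single photon shared by $n$ parties has exact order $1/n$. We also prove that a state of light becomes nonlocal when split among sufficiently many parties if and only if it is not a mixture of coherent states.

---

All measurements below are positive operator valued measures (POVMs) with finitely many outcomes. Each party measures once, and no runs are discarded. For pure states, the relation between entanglement and Bell inequalities is given by the following result [G].

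**Gisin's Theorem.** *Every entangled pure state of two parties violates a Bell inequality.*

To discuss mixed states, suppose that each of $n$ parties has finitely many settings, each with finitely many outcomes.

**Definition 1.** An array $P(o_1,\dots,o_n\mid s_1,\dots,s_n)$ is *local* if it is a finite linear combination, with nonnegative constant coefficients, of products $\prod_j r_j(o_j\mid s_j)$, where each $r_j(\cdot\mid s_j)$ is a probability distribution. A state is *local* if its array of outcome probabilities is local for every choice of finitely many POVMs for each party.

R. F. Werner [We] found entangled mixed states with a local model for projective measurements, and J. Barrett [Ba] did so for all POVMs. Genuinely multipartite entangled examples are due to J. Bowles et al. [Bo]. We study the mixed states that arise through loss.

**Definition 2** (N. Brunner and T. Vértesi [BV]). The *persistency of nonlocality* $P_{NL}(\rho)$ of a state $\rho$ is the least $k$ such that tracing out some $k$ parties leaves a local state.

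Let $|\mathrm{vac}\rangle=|0\rangle^{\otimes n}$, and let $|1_j\rangle$ be the vector obtained from it by putting $|1\rangle$ in position $j$. Set
$$|W_n\rangle=\frac1{\sqrt n}\sum_{j=1}^n|1_j\rangle,\qquad
\rho(n,\eta)=\eta|W_n\rangle\langle W_n|+(1-\eta)|\mathrm{vac}\rangle\langle \mathrm{vac}|,\quad 0\le\eta\le1 .$$
This is the state of a single photon shared equally by $n$ parties through channels of transmissivity $\eta$. The $n$-qubit marginal of $W_N$ is $\rho(n,n/N)$.

Brunner and Vértesi posed the problem of determining the behaviour of $P_{NL}(W_N)$. They conjectured that it is less than $N-1$, and that $\rho(2,\eta)$ is local for some $\eta>0$. Lower bounds were obtained by T. J. Barnea et al. [Bar] and improved by P. Diviánszky, R. Trencsényi, E. Bene and T. Vértesi [D]. To our knowledge the best asymptotic estimates so far are those of [D]:
$$(2/5-o(1))N\le P_{NL}(W_N)\le N-1 .$$

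We show that $\rho(n,\eta)$ is nonlocal for $\eta\ge 8/n$ (Theorem 1) and local for $\eta\le c/n$ (Theorem 2). This determines the order of $N-P_{NL}(W_N)$ and proves the conjecture for all large $N$ (see the corollary). We then characterize all states of light that become nonlocal on splitting (Theorem 3).

**Remark.** Local arrays form a convex cone generated by the finitely many deterministic arrays, so this cone is closed. It is also stable under random processing of outcomes by the individual parties. For a normalized local array, we may regard the outcomes of all settings as random variables on one probability space [F].

We write $[n]=\{1,\dots,n\}$, and $\mathbf 1[\,\cdot\,]$ denotes an indicator.

**Theorem 1.** *If $\eta\ge 8/n$, then $\rho(n,\eta)$ is nonlocal. It is enough to use $\lfloor n/2\rfloor+1$ two-outcome projective measurements for each party.*

*Proof.* We use an argument with almost impossible events, in the manner of L. Hardy [H] and P. H. Eberhard [E], and sum it over all placements of the settings.

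Put $L=n/\eta$ and $k=\lfloor n/2\rfloor$. Since $n\ge 8$, we have $k\le n-3$. For real $v$, let a *click* at $v$ be the outcome given by the projection onto $|0\rangle+v|1\rangle$. If each party $j\in T$ uses the value $x_j$, the probability that all of them click is
$$\frac1L\cdot\frac{L-|T|+\big(\sum_{j\in T}x_j\big)^2}{\prod_{j\in T}(1+x_j^2)}.\tag{1}$$
Give every party the settings
$$v_l=R^l\quad(1\le l\le k),\qquad v_0=-(v_1+\dots+v_k).$$
We keep $n$ and $\eta$ fixed and let $R\to\infty$. Write $q=L^{-1}\prod_{l=0}^k(1+v_l^2)^{-1}$.

Suppose that these settings give a local array for every $R$. Let $A_j\subset\{0,\dots,k\}$ be the random set of indices of the settings at which party $j$ clicks. For an injection $f:\{0,\dots,k\}\to[n]$, let $E_f$ be the event that $l\in A_{f(l)}$ for all $l$. For $i$ outside the image of $f$ and $1\le l\le k$, put
$$F(f,i,l)=E_f\cap\{l\in A_i\},\qquad M(f,i,l)=F(f,i,l)\cap\{\max A_i=l\}.$$
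Since $\sum_{l=0}^k v_l=0$, formula (1) gives
$$\mathbb P(E_f)=q(L-k-1),\qquad \mathbb P(F(f,i,l))=q\,(1+O(R^{-2})).\tag{2}$$

First we bound the average of $\mathbb P(M(f,i,l))$ from below. Let $j=f(l)$, and let $f'$ agree with $f$ except that $f'(l)=i$. The map $(f,i,l)\mapsto(f',j,l)$ is an involution, and $F(f,i,l)=F(f',j,l)$.

Suppose that this event occurs but neither $M(f,i,l)$ nor $M(f',j,l)$ does. Then there are $a,b>l$ with $a\in A_i$ and $b\in A_j$, while $h\in A_{f(h)}$ for all $h\ne l$. By (1), for given $a,b$ this has probability
$$q\,(1+v_l^2)\,\frac{L-k-2+(v_a+v_b-v_l)^2}{(1+v_a^2)(1+v_b^2)}=q\,O(R^{-2}).$$
Hence the average of $\mathbb P(M(f,i,l))$ over all triples is at least $q(1/2-O(R^{-2}))$.

For an upper bound, fix $f$. The $k(n-k-1)$ events $M(f,i,l)$ lie in $E_f$, and those with the same $i$ are disjoint. For $i\ne i'$, formula (1) gives
$$\mathbb P\big(M(f,i,l)\cap M(f,i',l')\big)\le q\,\frac{L-k-3+(v_l+v_{l'})^2}{(1+v_l^2)(1+v_{l'}^2)}=q\,O(R^{-2}).$$
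By Bonferroni's inequality and (2),
$$\sum_{i,l}\mathbb P(M(f,i,l))\le q\,(L-k-1+O(R^{-2})).$$

Comparing the two bounds and letting $R\to\infty$, we get $k(n-k-1)/2\le L-k-1$. Thus
$$L\ge 1+\frac{k(n-k+1)}2>\frac{n^2}8,$$
which contradicts $\eta\ge 8/n$. $\square$

**Remark.** The number of settings has the right order. By the symmetric extension argument in [D], the state $\rho(n,\eta)$ violates no Bell inequality with $m$ settings per party if $\eta\le1/m$.

The next theorem shows that the order $1/n$ cannot be improved, whatever measurements are used. It also covers unequal splitting.

**Theorem 2.** *There is an absolute constant $c>0$ with the following property. If $|w\rangle=\sum_{j=1}^nw_j|1_j\rangle$ is a unit vector and $0\le\eta\le c/n$, then the state*
$$\eta|w\rangle\langle w|+(1-\eta)|\mathrm{vac}\rangle\langle\mathrm{vac}|$$
*is local.*

The proof rests on writing the square of a sum as a sum of nonnegative products with controlled marginals.

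Fix $n$, an integer $s_0$ and a positive integer $R$. Let
$$\Lambda=\{t\in\mathbb Z:1\le|t|\le R\},\qquad \kappa=\sum_{t\in\Lambda}t^{-2}<4 .$$
We shall often use the estimate
$$\sum_{t\in\Lambda,\ |t|\ge r}t^{-2}\le 4/r\qquad(r>0).\tag{3}$$
For $T\subset[n]$ and $x\in\Lambda^T$, put $S(x)=s_0+\sum_{j\in T}x_j$. A *decomposition* $\mathcal D$ of a function $G$ on $\Lambda^T$ is a finite representation
$$G(x)=\sum_\omega a_\omega\prod_{j\in T}f_{\omega,j}(x_j),\qquad a_\omega\ge0,\quad f_{\omega,j}\ge0.$$
Let $\|f\|=\max_{t\in\Lambda}f(t)/t^2$. For $U\subset T$ and $y\in\Lambda^{T\setminus U}$, define
$$\mathcal D_U(y)=\sum_\omega a_\omega\prod_{j\in U}\|f_{\omega,j}\|\prod_{j\in T\setminus U}f_{\omega,j}(y_j).$$
Finally, put $g(S)=|S|(|S|-1)$. This function is nonnegative on the integers.

**Lemma 1.** *There is an absolute constant $C_0$ with the following property. Let $G=\gamma g(S)+H$ on $\Lambda^T$, where $\gamma\in[0,1]$ is a constant and $H$ is any function with $0\le H\le3(n+|S|)$. Then $G$ has a decomposition $\mathcal D$ such that*
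$$\big|\mathcal D_U(y)-\gamma\kappa^{|U|}S(y)^2\big|\le C_0^{|U|}\,(n+|S(y)|)\tag{4}$$
*for all nonempty $U\subset T$ and all $y\in\Lambda^{T\setminus U}$.*

*Proof.* We begin by partitioning the set $\{S\ne0\}$ into boxes.

The *shell* of index $m\ge0$ is the set $\{t\in\Lambda:2^m\le|t|<2^{m+1}\}$. For each $r\ge1$, fix a partition of this shell into at most $16r$ integer intervals of diameter less than $2^m/(8r)$.

Given $x$, let $m_j$ be the index of the shell containing $x_j$. Take the partition of that shell for which $r$ is the number of coordinates of $x$ in it. The *cell* $I_j$ is the member of this partition containing $x_j$.

Let $B_m(x)$ be the box obtained from $x$ by letting each coordinate with $m_j\le m$ range over its cell. The oscillation of $S$ on $B_m(x)$ is at most $\sum_{i=0}^m2^i/8<2^m/4$.

For $S(x)\ne0$, let $\mu=\mu(x)$ be the largest $m\ge0$ such that $|S|\ge2^m/4$ throughout $B_m(x)$. This condition holds whenever $|S(x)|\ge2^m/2$. Therefore $\mu$ exists, and
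$$2^\mu/4\le|S(x)|<2^\mu .$$
Put $J(x)=\{j:\mu-4\le m_j\le\mu\}$. The last inequalities give
$$|x_j|/2\le|S(x)|\le4|x_j|\ \Longrightarrow\ j\in J(x),\tag{5}$$
$$j\in J(x)\ \Longrightarrow\ |S(x)|/16\le|x_j|\le8|S(x)|.\tag{6}$$

Let $B(x)\subset B_\mu(x)$ be the box in which only the coordinates in $J(x)$ range over their cells. Every $x'\in B(x)$ has the same shells and cells as $x$, and $B_m(x')=B_m(x)$ for $m\ge\mu$. Hence $\mu(x')=\mu(x)$, $J(x')=J(x)$ and $B(x')=B(x)$. So the boxes $B(x)$ partition $\{S\ne0\}$. Call $x$, and its box, *crowded* if $S(x)\ne0$ and $|J(x)|\ge2$.

The *leader* of $x\in\Lambda^T$ is the index $j$ with the smallest $|x_j|$ among those satisfying $|x_j|\ge|S(x)|/4$. Ties are broken by index. If no index satisfies the condition, $x$ has no leader.

We now define $\mathcal D$. It has terms of two kinds.

**A.** On a crowded box $B$ the sign of $S$ is constant. Thus $|S|=b+\sum_{j\in J}\delta_j(x_j)$, where $b\ge1$ and $\delta_j$ is the distance to one endpoint of $I_j$. Expand
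$$\gamma g(S)\mathbf 1_B=\gamma\Big(b+\sum_{j\in J}\delta_j\Big)\Big(b-1+\sum_{j\in J}\delta_j\Big)\mathbf 1_B$$
into monomials. These are nonnegative products, and all of them attain their maxima at the same corner of $B$.

**B.** What remains of $G$ is
$$G'=H+\gamma g(S)\,\mathbf 1[x\text{ is not crowded}].$$
For each $j\in T$ and $z\in\Lambda^{T\setminus\{j\}}$, take one term whose $j$-th factor is
$$f(t)=G'(z,t)\,\mathbf 1[j\text{ is the leader of }(z,t)]$$
and whose other factors are the indicators of the points $z_i$. Where $f(t)\ne0$ we have $|S|\le4|t|$, so $\|f\|\le3n+28\le31n$. For each $x$ without a leader, add the term $G'(x)\mathbf 1_{\{x\}}$.

To prove (4), fix $U$ and $y$, and write $u=|U|$ and $s=S(y)$. The symbol $O_u(Z)$ denotes a quantity of modulus at most $C^uZ$, with $C$ absolute. In particular, it absorbs fixed powers of $u$. For $t\in\Lambda^U$, put
$$x=(y,t),\qquad S=S(x),\qquad \pi(t)=\prod_{j\in U}t_j^{-2}.$$

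The terms of kind B whose leader is in $U$ contribute at most $31nu\kappa^{u-1}=O_u(n)$ to $\mathcal D_U(y)$.

Next consider the crowded boxes with $J\cap U\ne\emptyset$. Only those containing a point $(y,t)$ contribute. Let $k_m$ be the number of coordinates of $y$ in the shells with indices $m-4,\dots,m$, so that $\sum_mk_m\le5n$.

Fix the value $\mu=m$, the set $V=J\cap U$ of size $v\ge1$, and the values $t_j$ for $j\in U\setminus V$. The box is then determined by the shells and cells of the coordinates in $V$. There are at most $5^v$ choices of shells. Given these, there are at most $16(k_m+v)$ choices for one of the cells, and at most $2^{m+1}$ for each of the others. By the last sentence of A, each box contributes at most
$$4^m\cdot4^{-(m-4)v}\prod_{j\in U\setminus V}t_j^{-2}.$$
So the total for given $m$ and $V$ is $O_u\big((k_m+v)2^{-m(v-1)}\big)$. If $v=1$, crowdedness forces $k_m\ge1$, and then $k_m+v\le2k_m$. Summing over $m$ and $V$, we get $O_u(n)$.

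In all remaining terms, the factors indexed by $U$ are indicators of points. Consequently
$$\mathcal D_U(y)=\sum_{t\in\Lambda^U}\widetilde G(t)\pi(t)+O_u(n),\tag{7}$$
where
$$\widetilde G(t)=H(x)\,\mathbf 1[x\text{ has no leader in }U]+\gamma g(S)\,\mathbf 1[t\in\Omega].$$
Here $\Omega$ is the set of $t$ satisfying one of the following conditions:

(a) $x$ is crowded and $J(x)\cap U=\emptyset$;

(b) $x$ is not crowded and has no leader in $U$.

Note that $\widetilde G\le3n+4S^2$ and $\sum_t3n\pi(t)=O_u(n)$. Let $\tau=\max_{j\in U}|t_j|$, attained at an index $j_*$. We divide the sum in (7) into four parts.

*Part 1: $\tau\le|s|/(20u)$.* Here $|S|\ge19\tau$. No index in $U$ is the leader, and by (6) none belongs to $J(x)$. Hence
$$\widetilde G(t)=G(x)=\gamma S^2+O(n+|s|).$$
The region is invariant under a change of sign of any one coordinate. Summing over it and using (3), we get
$$\sum S^2\pi=s^2\sum\pi+\sum_{j\in U}\sum t_j^2\pi=\kappa^us^2+O_u(|s|).$$
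This remains valid when the region is empty. So this part equals $\gamma\kappa^us^2+O_u(n+|s|)$.

*Part 2: $|s|/(20u)<\tau\le4|s|$.* Here $S^2/t_{j_*}^2\le(21u)^2$, and $t_{j_*}$ takes at most $8|s|$ values. This part is $O_u(n+|s|)$.

*Part 3: $\tau>4|s|$ and $|S|>4\tau$.* At least three coordinates of $t$ have modulus at least $\tau/u$, since otherwise $|S|\le\tau/4+2\tau+\tau$. Also $|S|\le2u\tau$. Applying (3) to two such coordinates other than $j_*$, we obtain
$$\sum S^2\pi=O_u\Big(\sum_{\tau\ge1}\tau^{-2}\Big).$$
This part is $O_u(n)$.

*Part 4: $\tau>4|s|$ and $|S|\le4\tau$.* Now $x$ has a leader, and its coordinate has modulus at most $\tau$. If $\widetilde G(t)\ne0$, there is an index $l\notin U$ with
$$|S|\le16|y_l|,\qquad\tau\ge|y_l|/32.\tag{8}$$
Indeed, take the leader if it is outside $U$. Otherwise (a) holds, and by (6) any $l\in J(x)$ will do.

For fixed $l$, estimate (3) shows that the sum of $|S|\pi$ over all $t$ satisfying (8) is $O_u(1)$. So the contribution of $H$ is $O_u(n)$.

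We claim that if $t\in\Omega$, then some coordinate of $t$ other than $j_*$ has modulus at least $\tau/(4u)$. Otherwise $\tau/2\le|S|\le3\tau/2$, and $j_*\in J(x)$ by (5). This excludes (a). In case (b), the leader $l\notin U$ satisfies $|S|/4\le|y_l|\le\tau\le2|S|$. Then $l\in J(x)$ too, so $x$ is crowded. This excludes (b) and proves the claim.

Thus every $t\in\Omega$ in this part that satisfies (8) has two coordinates of modulus at least $|y_l|/(128u)$. Using $S^2\le256y_l^2$ and applying (3) twice, we see that the sum of $S^2\pi$ over these $t$ is $O_u(1)$. Summing over $l$, we find that Part 4 is $O_u(n)$.

The four parts together with (7) give (4). $\square$

We now build a local model with integer outcomes. The outcome $0$ plays the role of the missing detection in models for inefficient detectors (see [GG], [MP]). As in [MP], we correct successively for the sets of parties that give other outcomes.

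**Lemma 2.** *There is an absolute constant $\varepsilon\in(0,1/8]$ with the following property. Let $s_0\in\mathbb Z$, and let $\sigma_j\ge0$ satisfy $\sum_{j=1}^n\sigma_j\le\varepsilon$. Suppose that to each setting of party $j$ there corresponds a finitely supported distribution $q_j$ on $\mathbb Z$ with mean $0$ and second moment $d_j\le\sigma_j$. Then the array*
$$\bigg(n+\Big(s_0+\sum_jx_j\Big)^2+\sum_j\frac{\sigma_j-d_j}{q_j(0)}\mathbf 1[x_j=0]\bigg)\prod_jq_j(x_j)\tag{9}$$
*is local.*

*Proof.* Choose $\varepsilon\le1/8$ with $e^{C_0\varepsilon}\le3/2$. Note that $q_j(0)\ge1-d_j\ge1/2$. Take $R$ so large that all the supports lie in $\Lambda\cup\{0\}$.

Let $T\subset[n]$ and $x\in\Lambda^T$. The sum of (9) over all outcomes of the parties outside $T$ is
$$\big(b_T+S(x)^2\big)\prod_{j\in T}q_j(x_j),\qquad\text{where } b_T=n+\sum_{j\notin T}\sigma_j.\tag{10}$$
By inclusion and exclusion, these sums determine the array. So it is enough to find a local array with the same sums.

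Put $\sigma_U=\prod_{j\in U}\sigma_j$ and $\gamma_T=\prod_{j\notin T}(1-\kappa\sigma_j)$. Then $1/2\le\gamma_T\le1$, and
$$\sum_{U\subset[n]\setminus T}\sigma_U\kappa^{|U|}\gamma_{T\cup U}=1.\tag{11}$$
By downward induction on $T$, we construct functions $G_T$ on $\Lambda^T$ and decompositions $\mathcal D^T$ of them. These will satisfy (4) with $\gamma=\gamma_T$, and also
$$\sum_{U\subset[n]\setminus T}\sigma_U\,\mathcal D^{T\cup U}_U(x)=b_T+S(x)^2 .\tag{12}$$

The term with $U=\emptyset$ is $G_T(x)$, so (12) defines $G_T$ once all larger sets have been treated. By (4) and (11), we have $G_T=b_T+\gamma_TS^2+\Delta$, where
$$|\Delta|\le\Big(\prod_j(1+C_0\sigma_j)-1\Big)(n+|S|)\le\tfrac12(n+|S|).$$
Hence $G_T=\gamma_Tg(S)+H$, where $H=b_T+\gamma_T|S|+\Delta$ lies between $0$ and $3(n+|S|)$. Lemma 1 supplies $\mathcal D^T$ and completes the induction. None of these decompositions depends on which settings are chosen.

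A hidden state consists of a set $T'$ and a term $a\prod_{j\in T'}f_j$ of $\mathcal D^{T'}$. Its weight is $a\prod_{j\in T'}\sigma_j\|f_j\|$, and states of weight zero are discarded. A party outside $T'$ outputs $0$. A party $j\in T'$ outputs $t\in\Lambda$ with probability
$$\frac{f_j(t)\,q_j(t)}{\sigma_j\|f_j\|},$$
and outputs $0$ otherwise. This is allowed because $\sum_tf_j(t)q_j(t)\le\|f_j\|d_j\le\|f_j\|\sigma_j$.

The total weight with which the parties in $T$ output $x\in\Lambda^T$ is $\prod_{j\in T}q_j(x_j)$ times the left side of (12). This is (10). $\square$

The next lemma removes the restriction to integers.

**Lemma 3.** *Let $\beta_j\ge0$ satisfy $\sum_j\beta_j\le\varepsilon/26$. Suppose that to each setting of party $j$ there correspond a distribution $p_j$ on its outcomes and a real function $X_j$ of the outcome, with $\mathbb EX_j=0$ and $\mathbb EX_j^2\le\beta_j$. Then the array*
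$$\bigg(4n+\Big(\sum_jX_j(o_j)\Big)^2-\sum_j\mathbb EX_j^2\bigg)\prod_jp_j(o_j)\tag{13}$$
*is local.*

*Proof.* Fix a party and a setting, and omit the index $j$. Round $X$ at random to one of the two neighbouring odd integers $K$, so that $\mathbb E[K\mid o]=X(o)$. (If $X$ is an odd integer, take $K=X$.) Then $\operatorname{Var}(K\mid o)\le1$. If $|K|\ge3$, then $|X|>1$ and $|K|\le3|X|$. Hence $\mathbb E[K^2;|K|\ge3]\le9\beta$.

Put $\alpha_\pm=\frac12\mathbb E[\,|K|-1;\ \pm K\ge3\,]$. Since $|K|-1\le\frac29K^2$ for $|K|\ge3$, we have $\alpha_++\alpha_-\le\beta$. Each of the events $K=1$ and $K=-1$ has probability at least $\frac14\mathbb P(|X|\le\frac12)\ge\frac18$. Using further randomness, we can therefore define a sign $e$ that equals $\operatorname{sign}K$ except that
$$\mathbb P(K=-1,\ e=1)=\alpha_+,\qquad\mathbb P(K=1,\ e=-1)=\alpha_- .$$

Let $x=K-e$. The choice of $\alpha_\pm$ gives $\mathbb E[x\mid e]=0$. It follows that $\mathbb Ee=\mathbb EK=0$, so $e$ is a fair sign for every setting. Moreover,
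$$\mathbb EK^2=1+\mathbb Ex^2,\qquad\mathbb Ex^2\le13\beta,\qquad\mathbb E[x^2\mid e]\le\sigma:=26\beta .$$

Carry out this construction independently for all parties. For each fixed choice of the signs $e_j$, apply Lemma 2 with $s_0=\sum_je_j$, taking for $q_j$ the law of $x_j$ given $e_j$. Let party $j$ then draw $o_j$ from its conditional law given $(e_j,x_j)$. Averaging over the signs, we obtain a local array.

Since $s_0+\sum_jx_j=\sum_jK_j$, this array is
$$\bigg(n+\Big(\sum_jX_j(o_j)\Big)^2+\sum_jh_j(o_j)\bigg)\prod_jp_j(o_j),\tag{14}$$
where
$$h_j=\operatorname{Var}(K_j\mid o_j)+\mathbb E\Big[\frac{\sigma_j-d_j}{q_j(0)}\mathbf 1[x_j=0]\ \Big|\ o_j\Big].$$
We have $0\le h_j\le2$ and
$$\mathbb Eh_j=\mathbb EK_j^2-\mathbb EX_j^2+\sigma_j-\mathbb Ex_j^2=1+\sigma_j-\mathbb EX_j^2 .$$
So the function $3-h_j-\mathbb EX_j^2$ is nonnegative, and its mean $2-\sigma_j$ does not depend on the setting. Its product with $\prod_ip_i(o_i)$ is therefore a local array. Adding these $n$ arrays to (14) gives (13). $\square$

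*Proof of Theorem 2.* By refining the POVMs, we may assume that all their elements have rank one. Since local arrays form a closed set, we may also rotate the POVMs slightly so that no element annihilates $|0\rangle$.

A POVM of party $j$ then has elements $p_j(o)|\varphi_o\rangle\langle\varphi_o|$, where $\varphi_o=|0\rangle+\overline{z_j(o)}\,|1\rangle$. These sum to the identity. Hence $p_j$ is a probability distribution under which $\mathbb Ez_j=0$ and $\mathbb E|z_j|^2=1$. The array of outcome probabilities is
$$\bigg(1-\eta+\eta\Big|\sum_jw_jz_j(o_j)\Big|^2\bigg)\prod_jp_j(o_j).\tag{15}$$

Let $\delta^2=\varepsilon/26$ and $\beta_j=\delta^2|w_j|^2$. Apply Lemma 3 once with $X_j=\delta\operatorname{Re}(w_jz_j)$ and once with $X_j=\delta\operatorname{Im}(w_jz_j)$. The sum of the two arrays, divided by $8n$, is (15) with $\eta=\delta^2/(8n)$. Smaller values of $\eta$ are obtained by mixing with the local array $\prod_jp_j$. Thus $c=\varepsilon/208$ works. $\square$

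**Corollary.** *For every $N\ge2$,*
$$N-\sqrt{8N}<P_{NL}(W_N)\le N-\lfloor\sqrt{cN}\rfloor .$$
*The state $\rho(2,\eta)$ is local for $\eta\le c/2$, and $P_{NL}(W_N)<N-1$ for $N\ge4/c$.*

*Proof.* The marginal $\rho(n,n/N)$ is nonlocal if $n^2\ge8N$, by Theorem 1. It is local if $n^2\le cN$, by Theorem 2. The last sentence is the case $n=2$. $\square$

**Remark.** A vector $a|\mathrm{vac}\rangle+b|W_n\rangle$ with $b\ne0$ is entangled across every bipartition. So for $n\ge2$ and $0<\eta\le c/n$, the state $\rho(n,\eta)$ has rank two, is genuinely multipartite entangled, and is local for all POVMs. In particular, Gisin's theorem fails already at rank two. By contrast, Y.-X. Zhang and J.-L. Chen [ZC] showed that every bipartite entangled state of rank two is steerable. We have not optimized $c$, and we do not determine the sharp constant in the corollary.

A state of light is called *classical* if it is a mixture of coherent states. A nonclassical state of one mode produces entanglement at a beam splitter [ACR]. Arvind and N. Mukunda [AM], working with four modes, raised the question whether passive optics can likewise close the gap between nonclassicality and violation of Bell inequalities.

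Theorem 2, applied to the nonclassical state $(1-\eta)|0\rangle\langle0|+\eta|1\rangle\langle1|$, shows that splitting among a fixed number of parties cannot always do so. We now show that the gap closes when vacuum inputs are allowed and the number of parties may depend on the state.

The closest earlier result known to us is due to S. Wagner et al. [Wa], whose inequalities with many settings detect arbitrarily weak spin squeezing. M. Mehboudi, F. Rezaeinia and S. Rahimi-Keshari [MRR] showed that measurements built from on-off detectors can remain incompatible under any loss.

Let $\mathcal F$ be the Fock space of one mode, with annihilation operator $a$. We use the exponential vectors $e(\xi)=\sum_k\xi^k|k\rangle/\sqrt{k!}$ and the displacements $D(\alpha)=\exp(\alpha a^*-\bar\alpha a)$. Equal splitting into $n$ modes is the isometry
$$V_n:\mathcal F\to\mathcal F^{\otimes n},\qquad V_ne(\xi)=e(\xi/\sqrt n)^{\otimes n}.$$
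For a state $\rho$ of $d$ modes, let $\rho^{(n)}=V_n^{\otimes d}\rho\,(V_n^{\otimes d})^*$. Each of its $nd$ modes is held by a separate party.

We use the measurements of K. Banaszek and K. Wódkiewicz [BW]: a displacement followed by an on-off detector. If the detector has efficiency $\nu$, the click effect is
$$E_\alpha=I-D(\alpha)(1-\nu)^{a^*a}D(\alpha)^* .$$

**Theorem 3.** *Let $\rho$ be any state of $d$ modes, and let $0<\nu\le1$. If $\rho$ is classical, then $\rho^{(n)}$ is local for all $n$. Otherwise there is a finite set $\mathcal A\subset\mathbb C$ such that, for all sufficiently large $n$, the measurements $\{E_\alpha,I-E_\alpha\}$, $\alpha\in\mathcal A$, on $\rho^{(n)}$ give a nonlocal array.*

*Proof.* If $\rho$ is classical, then $\rho^{(n)}$ is a mixture of product states and so is local.

Suppose that $\rho$ is not classical. The function
$$\chi(\beta)=e^{|\beta|^2/2}\operatorname{tr}\big(\rho\,D(\beta_1)\otimes\dots\otimes D(\beta_d)\big),\qquad\beta\in\mathbb C^d,$$
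is continuous and determines $\rho$. For the coherent state with amplitudes $z_r$, it equals $\exp\sum_r(\beta_r\bar z_r-\bar\beta_rz_r)$. By Bochner's theorem, $\chi$ is not positive definite. Hence there are a finite set $\mathcal B\subset\mathbb C^d$ and $\delta>0$ such that every positive definite function differs from $\chi$ by at least $\delta$ at some point of $\mathcal B$.

Choose an integer $m$ so large that $\exp(72|\beta|^2/(\nu m))-1<\delta$ on $\mathcal B$, and put
$$\mathcal A=\{i^k2^{-l}:0\le k\le3,\ 1\le l\le m\}.$$
For an assignment of clicks $\lambda\in\{0,1\}^{\mathcal A}$, define
$$Y(\lambda)=-\frac1{4m}\sum_{\alpha\in\mathcal A}\frac{e^{\nu|\alpha|^2}}{\nu\bar\alpha}\lambda_\alpha,\qquad Q(\lambda)=\frac9{\nu^2m^2}\sum_{\alpha\in\mathcal A}\frac{\lambda_\alpha}{|\alpha|^2}.$$
If $2^{-l}$ is the least modulus of an $\alpha$ with $\lambda_\alpha=1$, summing a geometric series gives $|Y(\lambda)|\le3\cdot2^l/(\nu m)$. Therefore
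$$|Y(\lambda)|^2\le Q(\lambda)\quad\text{for all }\lambda.\tag{16}$$

Let $\widehat Y$ and $\widehat Q$ be the bounded operators obtained by replacing $\lambda_\alpha$ with $E_\alpha$. We have
$$\langle0|E_\alpha|0\rangle=1-e^{-\nu|\alpha|^2},\qquad\langle0|E_\alpha|1\rangle=-\nu\bar\alpha e^{-\nu|\alpha|^2}.$$
Summing first over the four phases, we get
$$\langle0|\widehat Y|0\rangle=\langle1|\widehat Y|0\rangle=0,\qquad\langle0|\widehat Y|1\rangle=1,\qquad\langle0|\widehat Q|0\rangle\le\frac{36}{\nu m}.\tag{17}$$

We need two limits of the kind used in the quantum central limit theorem [CH]. For $b\in\mathbb C$, in the weak operator topology,
$$V_n^*\Big(I+\frac{b\widehat Y^*-\bar b\widehat Y}{\sqrt n}\Big)^{\otimes n}V_n\longrightarrow e^{|b|^2/2}D(b),\tag{18}$$
$$V_n^*\Big(I+\frac{2|b|^2\widehat Q}{n}\Big)^{\otimes n}V_n\longrightarrow e^{2|b|^2\langle0|\widehat Q|0\rangle}I.\tag{19}$$
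Both sequences are bounded in norm. For (18) this holds because $b\widehat Y^*-\bar b\widehat Y$ is skew-adjoint, so that each factor has norm $1+O(1/n)$. It is thus enough to check the matrix elements between $e(\xi)$ and $e(\xi')$. By (17), those in (18) are
$$\Big(1+\frac{\bar\xi\xi'+b\bar\xi-\bar b\xi'}n+O(n^{-3/2})\Big)^n\longrightarrow\exp(\bar\xi\xi'+b\bar\xi-\bar b\xi'),$$
as required. The computation for (19) is the same. By boundedness, we may take tensor products of these limits over the $d$ modes and pair them with $\rho$.

Suppose now that the array is local for infinitely many $n$. For such $n$, let $\lambda_{r,j}$ be the random click assignment of the party holding the $j$-th part of mode $r$. Define real random variables $\theta_{r,j}$ by
$$i\theta_{r,j}=\frac{\beta_r\overline{Y(\lambda_{r,j})}-\bar\beta_rY(\lambda_{r,j})}{\sqrt n}.$$
They depend real-linearly on $\beta$, so the function $\phi_n(\beta)=\mathbb E\prod_{r,j}e^{i\theta_{r,j}}$ is positive definite.

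Consider a product containing, for each party, one affine function of its clicks. Its expectation equals the quantum expectation of the corresponding tensor product, because every term in its expansion uses at most one setting per party. Hence (18) gives
$$\mathbb E\prod_{r,j}(1+i\theta_{r,j})\longrightarrow\chi(\beta).$$
On the other hand, the inequality $|1+i\theta-e^{i\theta}|\le\theta^2/2$ and (16) give
$$\Big|\prod_{r,j}(1+i\theta_{r,j})-\prod_{r,j}e^{i\theta_{r,j}}\Big|\le\prod_{r,j}\Big(1+\frac{2|\beta_r|^2Q(\lambda_{r,j})}n\Big)-1 .$$
Taking expectations and using (19) and (17), we obtain
$$\limsup_n|\phi_n(\beta)-\chi(\beta)|\le\exp\Big(\frac{72|\beta|^2}{\nu m}\Big)-1<\delta\qquad(\beta\in\mathcal B).$$
This contradicts the choice of $\mathcal B$ and $\delta$. $\square$

**References**

[ACR] J. K. Asbóth, J. Calsamiglia and H. Ritsch, *Computable measure of nonclassicality for light*, Phys. Rev. Lett. 94 (2005), 173602.

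[AM] Arvind and N. Mukunda, *General radiation states and Bell's inequalities*, arXiv:quant-ph/9806085.

[Ba] J. Barrett, *Nonsequential positive-operator-valued measurements on entangled mixed states do not always violate a Bell inequality*, Phys. Rev. A 65 (2002), 042302.

[Bar] T. J. Barnea, G. Pütz, J. B. Brask, N. Brunner, N. Gisin and Y.-C. Liang, *Nonlocality of W and Dicke states subject to losses*, arXiv:1412.5953.

[Bo] J. Bowles, J. Francfort, M. Fillettaz, F. Hirsch and N. Brunner, *Genuinely multipartite entangled quantum states with fully local hidden variable models and hidden multipartite nonlocality*, Phys. Rev. Lett. 116 (2016), 130401.

[BV] N. Brunner and T. Vértesi, *Persistency of entanglement and nonlocality in multipartite quantum systems*, Phys. Rev. A 86 (2012), 042113.

[BW] K. Banaszek and K. Wódkiewicz, *Testing quantum nonlocality in phase space*, Phys. Rev. Lett. 82 (1999), 2009.

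[CH] C. D. Cushen and R. L. Hudson, *A quantum-mechanical central limit theorem*, J. Appl. Probab. 8 (1971), 454–469.

[D] P. Diviánszky, R. Trencsényi, E. Bene and T. Vértesi, *Bounding the persistency of the nonlocality of W states*, arXiv:1605.05846.

[E] P. H. Eberhard, *Background level and counter efficiencies required for a loophole-free Einstein-Podolsky-Rosen experiment*, Phys. Rev. A 47 (1993), R747.

[F] A. Fine, *Hidden variables, joint probability, and the Bell inequalities*, Phys. Rev. Lett. 48 (1982), 291.

[G] N. Gisin, *Bell's inequality holds for all non-product states*, Phys. Lett. A 154 (1991), 201–202.

[GG] N. Gisin and B. Gisin, *A local hidden variable model of quantum correlation exploiting the detection loophole*, Phys. Lett. A 260 (1999), 323–327.

[H] L. Hardy, *Nonlocality for two particles without inequalities for almost all entangled states*, Phys. Rev. Lett. 71 (1993), 1665.

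[MP] S. Massar and S. Pironio, *Violation of local realism versus detection efficiency*, Phys. Rev. A 68 (2003), 062109.

[MRR] M. Mehboudi, F. Rezaeinia and S. Rahimi-Keshari, *Measurement incompatibility under loss*, arXiv:2411.05920.

[Wa] S. Wagner, R. Schmied, M. Fadel, P. Treutlein, N. Sangouard and J.-D. Bancal, *Bell correlations in a many-body system with finite statistics*, Phys. Rev. Lett. 119 (2017), 170403.

[We] R. F. Werner, *Quantum states with Einstein-Podolsky-Rosen correlations admitting a hidden-variable model*, Phys. Rev. A 40 (1989), 4277.

[ZC] Y.-X. Zhang and J.-L. Chen, *Every rank-2 bipartite entangled state is projectively steerable*, arXiv:2606.08189.
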